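\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Large global solutions from a free wave]{A short construction of large global solutions for the septic wave equation on $\R^{3+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krieger and Schlag proved that $u_{tt}-\Delta u\pm u^7=0$ on $\R^{3+1}$ has smooth, stable, forward global solutions of infinite critical Sobolev norm, and that for the defocusing sign their amplitude on $|x|\ge1$ can be arbitrarily large. We give a short proof of both results. The solution is obtained by Picard iteration in a weighted supremum norm, starting from one explicit free wave. Large amplitudes are allowed for both signs, and the perturbations need not be radial or compactly supported.
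\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with real solutions of the energy supercritical equation
\begin{equation}\label{NLW}
\Box u\pm u^7=0,\qquad \Box=\p_t^2-\Delta,\qquad (t,x)\in[0,\infty)\times\R^3 ,
\end{equation}
in which the upper sign is the defocusing one. Write $u[t]=(u(t),u_t(t))$ and $\cH^s=\dot H^s(\R^3)\times\dot H^{s-1}(\R^3)$. The scaling of \eqref{NLW} preserves the norm of $\cH^{7/6}$, and also the weaker norm of the Besov space $\cB=\dot B^{7/6}_{2,\infty}\times \dot B^{1/6}_{2,\infty}$, in which Planchon \cite{Pl} developed a small data theory.

Krieger and Schlag \cite[Theorems 1.1 and 1.2]{KS} found smooth and stable global solutions whose $\cH^{7/6}$ norm is infinite. In the defocusing case they could also make the data arbitrarily large on $|x|\ge1$, and not small in $\cB$. They solve the singular ODE for self-similar profiles on each side of the light cone, match the profiles, cut out the singularity on the cone, and correct the resulting error. Our aim is to reach the same conclusions without any of these steps. We state existence and stability separately.

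\begin{thm}\label{thm:1}
Fix either sign in \eqref{NLW} and let $M\ge1$. There is a radial solution $u\in C^\infty([0,\infty)\times\R^3)$ whose data $(f,g)=u[0]$ tend to zero at infinity and satisfy
\begin{gather}
\|(f,g)\|_{\cH^{7/6}}=\infty,\qquad \|(f,g)\|_{\cH^{s}}<\infty\quad\text{for all } s>\tfrac76,\label{sob}\\
\|f\|_{L^\infty(|x|\ge1)}>M,\qquad \|(f,g)\|_{\cB}>M.\label{large}
\end{gather}
Neither $u$ nor the free wave with data $(f,g)$ lies in any of the critical Strichartz spaces $L^p_tL^q_x([0,\infty)\times\R^3)$, where $\frac1p+\frac3q=\frac13$ and $3<p\le\infty$.
\end{thm}

\begin{thm}\label{thm:2}
Let $0<\gamma<\frac1{18}$. The solution $u$ of Theorem~\ref{thm:1} can be chosen so that the following holds for some $\delta_0,K>0$. Whenever
\[
\delta:=\|(v_0,v_1)\|_{\cH^1}+\|(v_0,v_1)\|_{\cH^{7/6}}\le\delta_0,
\]
equation \eqref{NLW} has a solution $u+v$ on $[0,\infty)\times\R^3$, in the Duhamel sense, with $v[0]=(v_0,v_1)$ and
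\begin{equation}\label{stab}
\sup_{t\ge0}\Big(\|v[t]\|_{\cH^{7/6}}+\frac{\|v[t]\|_{\cH^1}}{(1+t)^{\gamma}}\Big)+\|v\|_{L^6_tL^{18}_x}+\|\Box v\|_{L^1_t\dot H^{1/6}_x}\le K\delta .
\end{equation}
If in addition $v[0]\in\cH^s$ for some $s>\frac76$, then $v[t]\in\cH^s$ for all $t\ge0$. If this holds for every such $s$, then $u+v$ is smooth.
\end{thm}

Together these contain Theorems 1.1 and 1.2 of \cite{KS}. The stability asserted there is made precise in \cite[Theorem 4.1 and Propositions 6.2, 6.3]{KS}, where the perturbations are small in the same norm as above and are in addition radial and compactly supported. The bound on $\Box v$ in \eqref{stab} controls every Strichartz norm of $v$ at the critical regularity. Our solutions share the slow decay $|x|^{-1/3}$ with those of \cite{KS}, but they are different solutions. We say nothing about self-similar profiles, or about the variants for compactly supported data given in that paper.

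In Section~\ref{sec:free} we write down an outgoing free wave $\phi(r-t)/r$, $r=|x|$. Its profile $\phi(y)$ is a small multiple of $y^{2/3}$ plus a spike of height $2M$ and width~$h$. In Section~\ref{sec:exact} we correct it to a solution of \eqref{NLW}, by reading Duhamel's formula as an average of integrals over \emph{incoming} light rays. The weight $1+t+r$ is constant on such a ray, and the ray crosses the spike in time $h/2$. Hence a single pointwise estimate, Lemma~\ref{lem:key}, handles the slow decay and the large amplitude together. Section~\ref{sec:stab} proves stability by one more contraction. Apart from Sobolev embedding and interpolation, the only estimates we quote are the energy and Strichartz inequalities and the fractional Leibniz rule.

\smallskip

Each ingredient has a history. Weighted pointwise estimates based on the positivity of the fundamental solution go back to John \cite{Jo}. They were applied to small, slowly decaying data by Asakura \cite{As}, Kubota \cite{Ku} and Tsutaya \cite{Ts}, and to self-similar solutions by Pecher \cite{Pe}.

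The closest work is that of Beceanu and Soffer \cite{BS1}, from which we take the idea of obtaining a large amplitude, for either sign, from outgoing data on a thin shell. Their shell solutions have finite $L^{12}_{t,x}$ norm, and this is the source of their stability. In \cite{BS2} the same authors allow slow decay by comparison with the stationary solution $(2/9)^{1/6}r^{-1/3}$ of the focusing equation; that comparison limits the amplitude on $r\ge1$. Luk, Oh and Yang \cite[Appendix A]{LOY} use the method of characteristics to construct solutions of \eqref{NLW} which are global in both time directions and have infinite critical Sobolev and $L^{12}_{t,x}$ norms. Dong, Wyatt and Zhao \cite{DWZ} superpose dispersed data and a short pulse of small amplitude, without symmetry, by vector field methods.

Finally, the idea of letting the energy of the perturbation grow slowly, and using it to control the critical norm, is due to Krieger and Schlag \cite[Section 4]{KS}. We carry it out without their nonlinear energy identity, time-dependent frequency decomposition, or separate local theory.

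\smallskip

Throughout, $M$ and $\gamma$ are fixed, and $\eps>0$ is small in terms of $\gamma$ only. We put
\[
\tau=1+t,\qquad \om=1+t+r,\qquad D=|\nabla|,\qquad \|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}.
\]
Constants denoted by $C$ or implied by $\lesssim$ are absolute. Constants denoted by $K$ may depend on $M,\gamma,\eps$ and on the number of derivatives involved, and may change from line to line.

\section{An outgoing free wave}\label{sec:free}

Fix smooth functions $\psi,\chi:\R\to[0,1]$ such that $\psi$ is supported in $(0,1)$, $\psi(\frac12)=1$, $\chi(y)=0$ for $y\le2$, and $\chi(y)=1$ for $y\ge3$. Define
\begin{equation}\label{U}
U(t,x)=\frac{\phi(r-t)}{r},\qquad \phi(y)=2M\psi\Big(\frac{y-1}{h}\Big)+\eps\chi(y)\,y^{2/3},\qquad h=\Big(\frac\eps M\Big)^{18}.
\end{equation}
For $t\ge0$ this is a smooth solution of $\Box U=0$. It is supported in $r\ge\tau$, where $r\ge1$ and $\om\le2r$. Therefore
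\begin{equation}\label{W}
|U|\le3W,\qquad W:=(\eps+M\one_\Sigma)\,\om^{-1/3},\qquad \Sigma:=\{1\le r-t\le1+h\}.
\end{equation}
Since $|\phi(r-t)|\le Kr$ and each derivative of $\phi$ is bounded, we also have
\begin{equation}\label{dU}
|\p_x^\beta U|\le K\om^{-1}\qquad\text{for } |\beta|\ge1.
\end{equation}

\begin{lem}\label{lem:data}
The data $(f,g)=U[0]=\big(\phi(r)/r,\,-\phi'(r)/r\big)$ are smooth, tend to zero at infinity, and satisfy \eqref{sob} and \eqref{large}.
\end{lem}

\begin{proof}
The functions $f-\eps r^{-1/3}$ and $g+\frac23\eps r^{-4/3}$ are integrable and vanish for $r\ge3$. Thus
\[
\hat f(\xi)=c_1|\xi|^{-8/3}+O(1),\qquad \hat g(\xi)=c_2|\xi|^{-5/3}+O(1),\qquad c_1,c_2\neq0 .
\]
Both transforms decay rapidly at infinity, because all derivatives of $f$ and $g$ of order at least three are integrable. So $(f,g)\in\cH^s$ exactly when $|\xi|^{2s-16/3}$ is integrable near the origin, that is, when $s>\frac76$.

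At $r=1+\frac h2$ we have $f=2M/r>M$. For the Besov norm, let $P_j$ be the Littlewood--Paley projections. By Bernstein's inequality,
\[
Mh^{-1/2}\lesssim\|g\|_{L^2(r\le2)}\lesssim\sum_{j<0}\|P_jg\|_\infty+\sum_{j\ge0}\|P_jg\|_2\lesssim\sup_j2^{j/6}\|P_jg\|_2=\|g\|_{\dot B^{1/6}_{2,\infty}}.
\]
As $h\le\eps^{18}$, the last norm exceeds $M$ when $\eps$ is small.
\end{proof}

\section{Correcting the free wave to a nonlinear solution}\label{sec:exact}

\subsection{Integration along incoming rays}
The solution of $\Box w=F$, $w[0]=0$, is
\begin{equation}\label{kirch}
\Box^{-1}F(t,x)=\frac1{4\pi}\int_0^t(t-t')\int_{S^2}F\big(t',x+(t-t')\theta\big)\,d\theta\,dt' .
\end{equation}

\begin{lem}\label{lem:key}
Let $0<a\le\frac23$ and $A,B\ge0$. If $F$ is continuous, not necessarily radial, and $|F|\le(A+B\one_\Sigma)\,\om^{-2-a}$, then
\[
|\Box^{-1}F|\le2(A+Bh)\,\om^{-a}.
\]
\end{lem}

\begin{proof}
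By continuity we may assume $t,r>0$. Insert the radial majorant into \eqref{kirch} and use $\rho=|x+(t-t')\theta|$ as a variable on the sphere. This gives
\[
|\Box^{-1}F(t,x)|\le\frac1{2r}\int_0^t\int_{|r-t+t'|}^{r+t-t'}\frac{A+B\one_\Sigma(t',\rho)}{(1+t'+\rho)^{2+a}}\,\rho\,d\rho\,dt' .
\]
Replace $t'$ by $\lambda=1+t'+\rho$, which labels the incoming rays. It ranges over the interval $I=[1+|t-r|,\om]$, whose length is at most $2r$. For fixed $\lambda\ge1$ we have $0\le\rho\le\lambda$. Since $\rho-t'=2\rho+1-\lambda$, the condition $(t',\rho)\in\Sigma$ confines $\rho$ to an interval of length $h/2$. Hence the integral of $(A+B\one_\Sigma)\rho\lambda^{-2}$ in $\rho$ is at most $\frac12(A+Bh)$, and
\[
|\Box^{-1}F(t,x)|\le\frac{A+Bh}{2}\,\frac1{|I|}\int_I\lambda^{-a}\,d\lambda .
\]
The function $\lambda^{-a}$ is decreasing. Its mean over $I$ is therefore at most its mean over $[0,\om]$, which is $\om^{-a}/(1-a)\le3\om^{-a}$.
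\end{proof}

Write $[w]_a=\sup_{t\ge0,\,x}\om^a|w|$. By \eqref{W} and the choice of $h$,
\begin{equation}\label{Wk}
W^k\le\big(\eps^k+(2M)^k\one_\Sigma\big)\,\om^{-k/3},\qquad M^kh\le\eps^k\qquad(1\le k\le18).
\end{equation}
For continuous $F$ and $0<a\le\frac23$, the lemma thus gives
\begin{align}
|F|\lesssim W^7\quad&\Longrightarrow\quad[\Box^{-1}F]_{1/3}\lesssim\eps^7,\label{seven}\\
|F|\lesssim W^6|w|\quad&\Longrightarrow\quad[\Box^{-1}F]_{a}\lesssim\eps^6[w]_a.\label{six}
\end{align}
The amplitude $M$ does not appear in these conclusions.

\subsection{The iteration}

\begin{prop}\label{prop:u}
Equation \eqref{NLW} has a smooth radial solution $u$ on $[0,\infty)\times\R^3$ with $u[0]=U[0]$ and
\begin{equation}\label{ubounds}
|u-U|\le\eps^2\om^{-1/3},\qquad |u|\le4W,\qquad |\p_x^\beta u|\le K\om^{-2/3}\quad\text{for }|\beta|\ge1 .
\end{equation}
\end{prop}

\begin{proof}
Let $u_0=U$ and $u_{n+1}=U\mp\Box^{-1}(u_n^7)$. These functions are smooth and radial. If $[u_n-U]_{1/3}\le\eps^2$, then $|u_n|\le4W$ by \eqref{W}, and so $[u_{n+1}-U]_{1/3}\le C\eps^7\le\eps^2$ by \eqref{seven}. Both bounds therefore hold for all $n$. Now \eqref{six} gives
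\[
[u_{n+1}-u_n]_{1/3}\le C\eps^6[u_n-u_{n-1}]_{1/3}\le\tfrac12[u_n-u_{n-1}]_{1/3}.
\]
So $u_n$ converges uniformly to a solution of $u=U\mp\Box^{-1}(u^7)$ obeying the first two bounds in \eqref{ubounds}.

We show by induction on $|\beta|\ge1$ that $\sup_n[\p_x^\beta u_n]_{2/3}<\infty$. Write
\[
\p_x^\beta(u_n^7)=7u_n^6\,\p_x^\beta u_n+R_n .
\]
If $|\beta|=1$, then $R_n=0$. Otherwise $R_n$ is a sum of products of seven factors $\p_x^\alpha u_n$ with $|\alpha|<|\beta|$, at least one of which has $\alpha\ne0$. By the induction hypothesis, $|R_n|\le K\om^{-2-2/3}$ uniformly in $n$. The operator $\Box^{-1}$ commutes with $\p_x^\beta$. Using \eqref{dU} for $U$, Lemma~\ref{lem:key} for $R_n$, and \eqref{six} for the remaining term, we obtain
\[
[\p_x^\beta u_{n+1}]_{2/3}\le K+C\eps^6[\p_x^\beta u_n]_{2/3}.
\]
Here $C$ does not depend on $\beta$, so we may assume $C\eps^6\le\frac12$. Since $[\p_x^\beta u_0]_{2/3}<\infty$, this closes the induction.

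By interpolation, every spatial derivative of $u_n$ converges uniformly. Thus all $\p_x^\beta u$ are continuous and satisfy \eqref{ubounds}. The integral equation now shows that $u$ is a classical solution with data $U[0]$, and $u_{tt}=\Delta u\mp u^7$ gives smoothness in time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
In view of Lemma~\ref{lem:data} and Proposition~\ref{prop:u}, only the claim about Strichartz spaces is left. For $r\ge2t+6$ we have $r-t\ge r/2\ge3$, whence $U\ge2^{-2/3}\eps r^{-1/3}$. By \eqref{ubounds}, both $U$ and $u$ exceed $\frac12\eps r^{-1/3}$ in this region. Their $L^9_x$ norms are thus infinite at every time. For $q>9$ their $L^q_x$ norms are at least a positive multiple of $\tau^{3/q-1/3}=\tau^{-1/p}$, which is not in $L^p_t$. \qed

\section{Perturbing the solution}\label{sec:stab}

Let $u$ be as in Proposition~\ref{prop:u}, and let $v_L$ be the free wave with data $(v_0,v_1)$. We have to solve
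\begin{equation}\label{fix}
v=\Phi(v):=v_L+\sum_{k=0}^6T_k(v),\qquad T_k(v)=\mp\binom7k\,\Box^{-1}\big(u^kv^{7-k}\big).
\end{equation}
We realize $\dot H^1$ as a subspace of $L^6$. We use the energy inequality and the Strichartz inequality \cite{GV} in the form
\begin{align}
\|w[t]\|_{\cH^s}&\le\|w[0]\|_{\cH^s}+\int_0^t\|\Box w(t')\|_{\dot H^{s-1}}\,dt',\label{energy}\\
\|w\|_{L^6_tL^{18}_x}&\lesssim\|w[0]\|_{\cH^{7/6}}+\|\Box w\|_{L^1_t\dot H^{1/6}_x}.\label{strich}
\end{align}
The fractional Leibniz rule \cite[Theorem 1]{GO} states that
\begin{equation}\label{leib}
\|D^\sigma(FG)\|_q\le K\big(\|D^\sigma F\|_{p_1}\|G\|_{q_1}+\|F\|_{p_2}\|D^\sigma G\|_{q_2}\big)
\end{equation}
for $\sigma>0$, $1<q<\infty$ and $1<p_i,q_i\le\infty$ with $\frac1{p_i}+\frac1{q_i}=\frac1q$. By induction on $m$ it implies
\begin{equation}\label{power}
\|D^\sigma(F^m)\|_q\le K\|F\|_{18}^{m-1}\|D^\sigma F\|_p,\qquad \tfrac1q=\tfrac1p+\tfrac{m-1}{18}\le\tfrac12,\quad p<\infty .
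\end{equation}
As usual, these pass from Schwartz functions to the functions below by approximation.

\subsection{Estimates at a fixed time}
All we need to know about $u$ is that
\begin{equation}\label{uLp}
\|u(t)\|_{18}\lesssim\eps\tau^{-1/6},\qquad \|u(t)\|_\infty+\|D^\sigma u(t)\|_{18}\le K\tau^{-1/6-1/18}\quad\text{for }\sigma\ge\tfrac16 .
\end{equation}
Indeed, \eqref{ubounds} and \eqref{Wk} give $\|u\|_{18}^{18}\lesssim\eps^{18}\tau^{-3}+M^{18}h\tau^{-4}\lesssim\eps^{18}\tau^{-3}$. They also give $\|u\|_\infty\le K\tau^{-1/3}$ and $\|\p_x^\beta u\|_{18}\le K\tau^{-1/2}$ for $|\beta|\ge1$. Interpolation yields $\|D^\sigma u\|_{18}\le K\tau^{-1/6-\min(\sigma,1)/3}$, and \eqref{uLp} follows.

\begin{lem}\label{lem:prod}
Let $s\ge\frac76$ and $b(t)=\eps^6\tau^{-1}+\|v(t)\|_{18}^6$. At each time,
\begin{align}
\|u^kv^{7-k}\|_2&\lesssim b\,\|v\|_{\dot H^1}&&(0\le k\le6),\label{p1}\\
\|u^kv^{7-k}\|_{\dot H^{s-1}}&\le K\tau^{-1/18}\,b\,\big(\|v\|_{\dot H^1}+\|v\|_{\dot H^{s-1/6}}\big)&&(1\le k\le6),\label{p2}\\
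\|v^7\|_{\dot H^{s-1}}&\le K\|v\|_{18}^6\|v\|_{\dot H^s}.\label{p3}
\end{align}
For $k=6$ one may replace $b$ by $\eps^6\tau^{-1}$.
\end{lem}

\begin{proof}
We have $\|u\|_{18}+\|v\|_{18}\lesssim b^{1/6}$. For \eqref{p1}, put one factor $v$ in $L^6$ and the other six factors in $L^{18}$. Let $\sigma=s-1$. Then \eqref{p3} is \eqref{power} with $p=6$, followed by $\dot H^1\subset L^6$. For $1\le k\le6$, the inequalities \eqref{leib}, \eqref{power} and H\"older's inequality give
\begin{align*}
\|D^\sigma(u^kv^{7-k})\|_2&\le K\Big(\|D^\sigma(u^k)\|_{\frac{18}k}\|v^{7-k}\|_{\frac{18}{9-k}}+\|u^k\|_{\frac{18}{k-1}}\|D^\sigma(v^{7-k})\|_{\frac{18}{10-k}}\Big)\\
&\le K\|u\|_{18}^{k-1}\|v\|_{18}^{6-k}\Big(\|D^\sigma u\|_{18}\|v\|_6+\|u\|_\infty\|D^\sigma v\|_{9/2}\Big).
\end{align*}
Now \eqref{p2} follows from \eqref{uLp}, the bound $\tau^{-1/6}\le Kb^{1/6}$, and the embedding $\dot H^{5/6}\subset L^{9/2}$. When $k=6$ the norm $\|v\|_{18}$ does not occur.
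\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}: the contraction}
Let $X$ be the Banach space of functions $v$ with $v[\cdot]\in C([0,\infty);\cH^1\cap\cH^{7/6})$ for which
\[
E(v)=\sup_{t\ge0}\tau^{-\gamma}\|v[t]\|_{\cH^1},\qquad S(v)=\sup_{t\ge0}\|v[t]\|_{\cH^{7/6}}+\|v\|_{L^6_tL^{18}_x}
\]
are finite. We begin with the linear term $T_6$. For $s=\frac76$ the right side of \eqref{p2} involves only $\|v\|_{\dot H^1}$. Hence Lemma~\ref{lem:prod}, \eqref{energy} and \eqref{strich} give
\begin{align*}
E(T_6v)&\le C\eps^6E(v)\,\sup_{t\ge0}\tau^{-\gamma}\int_0^t(1+t')^{\gamma-1}\,dt'\le C\eps^6\gamma^{-1}E(v)\le\tfrac14E(v),\\
S(T_6v)&\le KE(v)\int_0^\infty\tau^{\gamma-1-1/18}\,dt\le K_1E(v).
\end{align*}
The first line is our last requirement on $\eps$. The constant $K_1\ge1$ may be large, but this does no harm: with the norm $\|v\|_X=4K_1E(v)+S(v)$ we have
\begin{equation}\label{lin}
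\|T_6v\|_X\le2K_1E(v)\le\tfrac12\|v\|_X .
\end{equation}

The other terms only need to be bounded. If $\|v\|_X\le1$, then $\int_0^\infty\|v\|_{18}^6\,dt\le1$, and so
\[
\int_0^t(1+t')^\gamma\,b(t')\,dt'\le K\tau^\gamma,\qquad \int_0^\infty\tau^{\gamma-1/18}\,b(t)\,dt\le K .
\]
Using Lemma~\ref{lem:prod}, \eqref{energy} and \eqref{strich} again, and then homogeneity, we find
\begin{equation}\label{hom}
\|T_k(v)\|_X+\|u^kv^{7-k}\|_{L^1_t\dot H^{1/6}_x}\le K\|v\|_X^{7-k}\qquad(v\in X,\ 0\le k\le6).
\end{equation}
By polarization, $T_k$ is the restriction to the diagonal of a bounded $(7-k)$-linear map on $X$. For $k\le5$, its Lipschitz constant on the ball $\|v\|_X\le R\le1$ is therefore at most $KR$. Together with \eqref{lin}, this shows that $\Phi$ has Lipschitz constant at most $\frac34$ on that ball once $R$ is small.

We have $\|\Phi(0)\|_X=\|v_L\|_X\le K_2\delta$ for some $K_2$. Take $R=4K_2\delta$ with $\delta\le\delta_0$ small. Then $\Phi$ maps the ball to itself and is a contraction. Its fixed point $v$ solves \eqref{fix}, and \eqref{stab} follows from $\|v\|_X\le R$ and \eqref{hom}.

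\subsection{Proof of Theorem~\ref{thm:2}: higher regularity}
Suppose that $v[0]\in\cH^s$ with $s>\frac76$. The iterates $v^{(0)}=0$, $v^{(n+1)}=\Phi(v^{(n)})$ converge geometrically in $X$, hence in $L^6_tL^{18}_x$. So the function
\[
b_*(t)=1+\Big(\sum_{n\ge0}\|v^{(n+1)}(t)-v^{(n)}(t)\|_{18}\Big)^6
\]
is integrable on bounded intervals, and it dominates the function $b$ of every iterate. Put
\[
y_n(t)=\|v^{(n)}[t]\|_{\cH^1}+\|v^{(n)}[t]\|_{\cH^s},\qquad Y=\|v[0]\|_{\cH^1}+\|v[0]\|_{\cH^s}.
\]
Since $1\le s-\frac16\le s$, Lemma~\ref{lem:prod} and \eqref{energy} give
\[
y_{n+1}(t)\le Y+K\int_0^tb_*(t')\,y_n(t')\,dt' .
\]
By induction, $y_n(t)\le Y\exp\big(K\int_0^tb_*\big)$ for all $n$. Fatou's lemma on the Fourier side passes this bound to $v$, so $v[t]$ is bounded in $\cH^s$ on bounded time intervals. No further smallness of $\delta$ was used.

If $v[0]\in\cH^s$ for all $s>\frac76$, then by interpolation $v[\cdot]$ is continuous in every $\cH^s$ with $s\ge1$. Sobolev embedding and the equation then show that $v$ is smooth. \qed

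\end{document}
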